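\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setenumerate{label=\emph{\alph*)},ref=\alph*)}
\DeclareMathOperator{\Strat}{Strat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\Rlim}{\mathrm{R}^1\varprojlim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
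\theoremstyle{definition}
\newtheorem{convention}[proposition]{Convention}

\title[Local-to-global extensions on curves]{Local-to-global extensions of stratified bundles on curves, without auxiliary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. Kindler proved that stratified bundles on $k((t))$ extend canonically to $\PP^1\setminus\{0,\infty\}$, at the price of a regular singularity at $\infty$. We generalize his equivalence to all curves, and we determine when the auxiliary singularity can be avoided.

Let $k$ be uncountable and $p$ odd. On any projective curve of genus at least $2$, arbitrary local stratified bundles of rank $r$ at finitely many points come from a stratified bundle on the complement of these points if and only if their exponents sum to zero. In genus $1$ this criterion holds exactly when the curve is ordinary or $p\nmid r$, and in genus $0$ exactly when $r=1$. For $p=2$ the same is true outside one family of cases, which remains open. We deduce the corresponding statement for $\Fbar$-representations of \'etale fundamental groups, over every algebraically closed field of characteristic $p$.
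\end{abstract}
\maketitle

Let $k$ be an algebraically closed field of characteristic $p>0$. A theorem of Katz and Gabber \cite{Ka86} extends every finite \'etale covering of $\Spec k((t))$ to a covering of $\G_m$ which is tame at $\infty$. Kindler generalized it to \emph{stratified bundles}, that is, to $\cO$-coherent modules over the full ring of differential operators. He calls a stratified bundle on $\G_m$ \emph{special} if it is regular singular at $\infty$ and a successive extension of objects of rank $1$. By \cite[Thm.~1]{Ki}, restriction is an equivalence from the special bundles to $\Strat(k((t)))$.

In that theorem the curve is $\PP^1$, one local object is prescribed, and the extension acquires a second singular point. The main result of this article removes these three restrictions.

\begin{convention}
Throughout, $X$ is a smooth, projective, connected curve of genus $g$ over $k$, $S\subset X$ is a nonempty finite set of closed points, and $U=X\setminus S=\Spec R$. For $s\in S$ we fix a local parameter $t_s\in k(X)$ and put $O_s=k[[t_s]]$, $K_s=k((t_s))$. We write $O=\prod_sO_s$, $K=\prod_sK_s$, $t=(t_s)_s$, and $E_s=E\otimes_RK_s$ for a bundle $E$ on $U$. The absolute Frobenius is denoted by $F$.
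\end{convention}

A \emph{local datum of rank $r$} is a family $M=(M_s)_{s\in S}$ of objects $M_s\in\Strat(K_s)$ of rank $r$. It \emph{extends to $U$} if there is $E\in\Strat(U)$ with $E_s\cong M_s$ for all $s$. The composition factors of $M_s$ have rank $1$ and are classified by elements $\alpha_{s,1},\dots,\alpha_{s,r}\in\Z_p/\Z$, the \emph{exponents} of $M_s$. A datum which extends to $U$ satisfies the \emph{Fuchs relation}
\begin{equation}\label{eq:fuchs}
\sum_{s\in S}\sum_{i=1}^r\alpha_{s,i}=0\quad\text{in }\Z_p/\Z .
\end{equation}
We call the pair $(X,r)$ \emph{exceptional} if $p=2$, $g\geq2$, the $2$-rank of $X$ is zero, and $r\equiv\pm2\bmod 12$.

\begin{theorem}\label{thm:main}
Assume that $k$ is uncountable and that $(X,r)$ is not exceptional. The following are equivalent.
\begin{enumerate}
\item\label{main:a} Every local datum of rank $r$ satisfying \eqref{eq:fuchs} extends to $U$.
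\item\label{main:b} $X$ has a connected \'etale covering of degree $r$.
\item\label{main:c} Either $g\geq2$, or $X$ is an ordinary elliptic curve, or $g=1$ and $p\nmid r$, or $r=1$.
\end{enumerate}
The implication \ref{main:b} $\Rightarrow$ \ref{main:a} also holds for exceptional pairs.
\end{theorem}

The $M_s$ may be arbitrarily irregular, and neither $X$ nor $S$ is assumed to be general. For example, if $p$ is odd and $g\geq2$, an object of $\Strat(K_x)$ extends to $X\setminus\{x\}$ if and only if its determinant is trivial. Uncountability is not needed for regular singular data (Proposition \ref{prop:rs}) or for data with finite monodromy (Theorem \ref{thm:galois}). We do not know whether it is needed in general, nor whether \ref{main:a} holds for all exceptional pairs.

Since objects with nontrivial determinant do not extend to $X\setminus\{x\}$, an extension \emph{functor} on $\Strat(K_x)$ requires a second point. With such a point, it exists on every curve and for every $k$.

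\begin{theorem}\label{thm:equivalence}
Let $x\neq\infty$ be any two closed points of $X$. There is a tannakian subcategory $\cS\subset\Strat(X\setminus\{x,\infty\})$, whose objects are regular singular at $\infty$ and successive extensions of objects of rank $1$, such that restriction is an equivalence
\[\cS\xrightarrow{\ \cong\ }\Strat(K_x).\]
For $(X,x,\infty)=(\PP^1,0,\infty)$ this is the equivalence of \cite[Thm.~1]{Ki}.
\end{theorem}

The closest earlier results without auxiliary points concern unipotent data. Harbater \cite{Ha80} and Katz \cite{Ka86} treat coverings of affine curves whose group is a $p$-group, and Kindler \cite[\S5]{Ki} treats unipotent stratified bundles on $\G_m$. In a different direction, Matzat and van der Put \cite{MP} and van der Put \cite[\S3.2]{vdP} construct regular singular bundles of rank $2$ on $\PP^1\setminus\{0,1,\infty\}$ for certain exponents. If no proper subsum of \eqref{eq:fuchs} vanishes, then every extension to $U$ is irreducible, so it cannot be built from successive extensions as in the unipotent case.

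The article is organized as follows. Section \ref{sec:prelim} deals with line bundles and extension groups, using the description by $\Rlim$ from \cite{Ki}. In Section \ref{sec:covers} we construct \'etale coverings of prescribed degree from Raynaud's theta divisor. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. We extend the semisimplified datum by the direct image of a line bundle (compare \cite[\S2.2]{vdP}), and then restore the irregular part by a deformation and a compactness argument. This step is similar in spirit to Harbater's enlargement of inertia groups \cite{Ha93}, but here the local objects are prescribed up to isomorphism. Section \ref{sec:special} proves Theorem \ref{thm:equivalence}. Section \ref{sec:applications} proves the following application, by means of Hrushovski's theorem, used as by Esnault and Mehta \cite{EM}.

\begin{theorem}\label{thm:galois}
Let $k$ be any algebraically closed field of characteristic $p$. Assume that $X$ has a connected \'etale covering of degree $r$; this is automatic if $p$ is odd and $g\geq2$. Let
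\[\rho_s:\Gal(K_s^{\mathrm{sep}}/K_s)\to\GL_r(\Fbar),\qquad s\in S,\]
be continuous representations. There is a continuous $\rho:\pi_1^{\text{\'et}}(U)\to\GL_r(\Fbar)$ whose restriction at every $s$ is isomorphic to $\rho_s$ if and only if $\prod_s\det\rho_s$ is the trivial character of the tame inertia group $\widehat{\Z}^{(p')}(1)$.
\end{theorem}

\section{Exponents and $\Rlim$}\label{sec:prelim}

By \cite[Thm.~1.3]{Gi}, a stratified bundle is the same as a sequence of vector bundles, each identified with the Frobenius pullback of the next. Over $A=R$, $K_s$ or $K$, we view it as a projective $A$-module $E$ with a decreasing chain of $A^{p^n}$-submodules $E^{(n)}$ such that $A\otimes_{A^{p^n}}E^{(n)}=E$. A differential operator $\partial$ of order $<p^n$ acts by
\begin{equation}\label{eq:action}
\partial(fv)=\partial(f)v,\qquad f\in A,\ v\in E^{(n)}.
\end{equation}
A local datum is thus a stratified bundle on $K$ of constant rank.

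We use the following local facts; see \cite[Prop.~6.1, 6.3]{MP}, \cite[Thm.~3.3]{Gi} and \cite[Prop.~2.4]{Ki}. For $\alpha\in\Z_p$, let $\cO(\alpha)\in\Strat(K_s)$ be the object with a \emph{standard basis} $e$ such that
\[\cO(\alpha)^{(n)}=K_s^{p^n}t_s^{-a}e\qquad\text{for }a\in\Z,\ a\equiv\alpha\bmod p^n.\]
Then $\alpha\mapsto\cO(\alpha)$ identifies $\Z_p/\Z$ with the group of objects of rank $1$. Every simple object of $\Strat(K_s)$ has rank $1$. An object is regular singular if and only if it is semisimple.

A vector bundle $E$ on $U$ and an $O$-lattice $\Lambda\subset E\otimes K$ define a vector bundle $(E,\Lambda)$ on $X$. Suppose that $E$ is stratified and that $\Lambda$ has a basis in $(E\otimes K)^{(n)}$. Then $(E,\Lambda)=F^{n*}V$ for a vector bundle $V$ on $X$, and that basis is the pullback of a basis of $V\otimes O$.

\begin{lemma}\label{lem:rank1}
\leavevmode
\begin{enumerate}
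\item\label{r1:a} Let $L\in\Strat(U)$ have rank $1$, with $L_s=\cO(\alpha_s)$ and standard bases $e=(e_s)_s$. Then $\deg(L,Oe)=-\sum_s\alpha_s$. In particular, by taking determinants, \eqref{eq:fuchs} is necessary for a datum to extend.
\item\label{r1:b} Every local datum of rank $1$ satisfying \eqref{eq:fuchs} extends to $U$.
\item\label{r1:c} The stratified line bundles on $U$ whose exponents are all zero form a divisible group.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{r1:a} For integers $a_s\equiv\alpha_s\bmod p^n$, the bundle $(L,Oe)(\sum a_ss)$ is a pullback under $F^n$. So $\deg(L,Oe)+\sum\alpha_s\in p^n\Z_p$ for all $n$.

\ref{r1:b} Represent the exponents by $\alpha_s\in\Z_p$ with sum $0$. Choose integers $a_{s,n}\equiv\alpha_s\bmod p^n$ with $a_{s,0}=0$ and $\sum_sa_{s,n}=0$. The divisors $D_n=\sum_sp^{-n}(a_{s,n+1}-a_{s,n})s$ have degree $0$. As $\Pic^0(X)$ is divisible, there are $L_n\in\Pic^0(X)$ with $L_0=\cO_X$ and $F^*L_{n+1}\cong L_n(D_n)$. Their restrictions to $U$ form a stratified bundle. Since $F^{n*}L_n=\cO_X(\sum_sa_{s,n}s)$, its exponent at $s$ is $\alpha_s$.

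\ref{r1:c} These bundles are the restrictions of the stratified line bundles on $X$, which form the group $\varprojlim(\Pic^0(X),p)$. Multiplication by an integer $m\geq 1$ is surjective on $\Pic^0(X)$ with finite kernel, hence surjective on the limit.
\end{proof}

For a stratified bundle $W$ on $A=R$ or $K$, put $H^1(A,W)=\Ext^1(\one,W)$. As in \cite[\S2]{Ki},
\[H^1(A,W)=\Rlim W^{(n)}.\]
The class of an extension $E$ is that of $(v_n-v_{n+1})_n$, where $v_n\in E^{(n)}$ lifts $1$. In particular, $H^1(A,-)$ is right exact. For $W\in\Strat(U)$ we abbreviate $H^1(K,W\otimes K)$ to $H^1(K,W)$.

\begin{lemma}\label{lem:H1}
Let $W\in\Strat(U)$.
\begin{enumerate}
\item\label{H1:a} The map $H^1(R,W)\to H^1(K,W)$ is surjective. If $W$ has rank $1$, its kernel is finite dimensional over $k$.
\item\label{H1:b} For every subobject $L\subset W$, the following map is surjective:
\[H^1(R,W)\to H^1(R,W/L)\times_{H^1(K,W/L)}H^1(K,W).\]
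\end{enumerate}
\end{lemma}
\begin{proof}
\ref{H1:a} With $Q_n=(W\otimes K)^{(n)}/W^{(n)}$ we have an exact sequence
\[\varprojlim Q_n\to H^1(R,W)\to H^1(K,W)\to\Rlim Q_n.\]
Let $\Lambda_n\subset(W\otimes K)^{(n)}$ be an $O^{p^n}$-lattice. The kernel and cokernel of $\Lambda_n\to Q_n$ are $H^0$ and $H^1$ of the vector bundle $V_n$ on $X$ defined by $W^{(n)}$ and $\Lambda_n$. They are finite dimensional, so $Q_n$ is Hausdorff and linearly compact. The continuous endomorphism of $\prod_nQ_n$ whose cokernel is $\Rlim Q_n$ therefore has closed image. Its image is also dense, since it surjects onto every finite partial product. Hence $\Rlim Q_n=0$.

If $W$ has rank $1$, use the notation of Lemma \ref{lem:rank1}, \ref{r1:a}. Let $\Lambda_n$ be generated by the $t_s^{2p^n-a_{s,n}}e_s$, where $a_{s,n}\equiv\alpha_s\bmod p^n$ and $0\leq a_{s,n}<p^n$. The degrees of the line bundles $V_n$ are bounded, so $h^1(V_n)\leq h$ for some $h$ independent of $n$. Moreover $\Lambda_n\subset t^{p^n}Oe$. Any finite dimensional subspace of $\varprojlim Q_n$ injects into the quotient of some $Q_m$ by an open subspace, and $\Lambda_n$ maps to zero in this quotient for $n\gg0$. So the subspace has dimension at most $h$.

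\ref{H1:b} Lift the given class in $H^1(R,W/L)$ to $H^1(R,W)$. Its restriction differs from the given local class by the image of an element of $H^1(K,L)$. By \ref{H1:a}, this element lifts to $H^1(R,L)$.
\end{proof}

\section{\'Etale coverings of prescribed degree}\label{sec:covers}

Let $g\geq1$, let $(J,\Theta)$ be the Jacobian of $X$, and put $\mathcal{B}=F_*\cO_X/\cO_X$. Raynaud proved that
\[\Theta_{\mathcal B}=\{N\in J\mid H^0(X,\mathcal B\otimes N)\neq0\}\]
is the support of a symmetric effective divisor, algebraically equivalent to $(p-1)\Theta$; see \cite[Thm.~4.1.1]{Ra} and \cite[\S1]{To}. He used it to find cyclic coverings of large degree with positive $p$-rank. We need such coverings of small degree.

\begin{lemma}\label{lem:torsion}
Let $m\geq2$ be prime to $p$. An effective divisor $D$ on $J$ which is algebraically equivalent to $m\Theta$ does not contain $J[m]$.
\end{lemma}
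\begin{proof}
The theta group of $\cO(D)$ is an extension of $J[m]$ by $\G_m$, and it acts irreducibly on $H^0(J,\cO(D))$ by \cite[\S1]{Mu}. The sections vanishing on $J[m]$ form an invariant subspace. This subspace is proper, because $\cO(D)$ is the $m$-th power of an ample line bundle and so has no base points. Hence it is zero.
\end{proof}

\begin{proposition}\label{prop:covers}
For any $k$, conditions \ref{main:b} and \ref{main:c} of Theorem \ref{thm:main} are equivalent if $(X,r)$ is not exceptional.
\end{proposition}
\begin{proof}
The abelianization of $\pi_1^{\text{\'et}}(X)$ is $(\widehat\Z^{(p')})^{2g}\times\Z_p^\gamma$, where $\gamma$ is the $p$-rank. For $g\leq1$ the group $\pi_1^{\text{\'et}}(X)$ is abelian, and the claim follows. For $g\geq2$ we get cyclic coverings of degree $r$ whenever $p\nmid r$ or $\gamma>0$.

Coverings can be composed. It therefore suffices to show that a curve with $g\geq2$ and $\gamma=0$ has a connected \'etale covering of degree $p$ if $p$ is odd, and coverings of degrees $4$, $6$ and $8$ if $p=2$.

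Put $m=p-1$ if $p$ is odd, and $m=3$ if $p=2$. Apply Lemma \ref{lem:torsion} to Raynaud's divisor, or to three times this divisor if $p=2$. We obtain $N\in J[m]\setminus\Theta_{\mathcal B}$. The exact sequence
\[0\to N\to F_*N^p\to\mathcal B\otimes N\to0\]
shows that $F^*:H^1(X,N)\to H^1(X,N^p)$ is injective. By symmetry, the same holds for $N^{-1}$. As $N^p\cong N^{\pm1}$, the map $F^{2*}$ is an injective endomorphism of $H^1(X,N)$. This space is nonzero because $g\geq2$.

Let $d$ be the order of $N$, and let $Z=\Spec\bigoplus_{i=0}^{d-1}N^i$ be the associated connected cyclic covering of $X$. Frobenius is not nilpotent on $H^1(Z,\cO_Z)$, so $\pi_1^{\text{\'et}}(Z)^{\mathrm{ab}}/p$ is a nonzero $\F_p[\Z/d]$-module. Let $P$ be a simple quotient of it. Then $\pi_1^{\text{\'et}}(X)$ surjects onto an extension of $\Z/d$ by $P$, which splits since $p\nmid d$. The action on $P$ is nontrivial since $\gamma=0$.

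If $p$ is odd, then $d\mid p-1$, so $|P|=p$. The subgroup $\Z/d\subset P\rtimes\Z/d$ has index $p$.

If $p=2$, then $d=3$ and $P\rtimes\Z/3=A_4$. The group $H^2(\pi_1^{\text{\'et}}(X),\F_2)$ injects into $H^2_{\text{\'et}}(X,\F_2)=0$. So the surjection onto $A_4$ lifts to the central extension $\SL_2(\F_3)$. The lift is surjective because this extension does not split. Finally, $\SL_2(\F_3)$ has subgroups of index $4$, $6$ and $8$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with regular singular data. Here $k$ is arbitrary.

\begin{proposition}\label{prop:rs}
If $X$ has a connected \'etale covering $f:Y\to X$ of degree $r$, then every regular singular datum of rank $r$ satisfying \eqref{eq:fuchs} extends to $U$.
\end{proposition}
\begin{proof}
Write $f^{-1}(s)=\{y_{s,1},\dots,y_{s,r}\}$. As $Y$ is connected, Lemma \ref{lem:rank1}, \ref{r1:b} gives a stratified line bundle $L$ on $f^{-1}(U)$ with exponent $\alpha_{s,i}$ at $y_{s,i}$. As $f$ is \'etale, $f_*L$ is stratified and $(f_*L)_s\cong\bigoplus_i\cO(\alpha_{s,i})\cong M_s$.
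\end{proof}

The next proposition is the main step. It holds for all $X$ and $r$.

\begin{proposition}\label{prop:wild}
Let $k$ be uncountable, and let $M$ be a local datum. If the semisimplification $M^{\mathrm{ss}}=(M_s^{\mathrm{ss}})_s$ extends to $U$, then so does $M$.
\end{proposition}
\begin{proof}
Call a finitely generated projective $R$-submodule $E\subset K^r$ an \emph{$R$-form} if $E\otimes_RK=K^r$. Identify $M$ with $K^r$ using bases adapted to composition series of the $M_s$. We must find an $R$-form which is stable under all differential operators of $U$, acting through $M$.

\emph{Step 1: forms stable up to a given order.} We have $M^{(n)}=u_nd_n(K^{p^n})^r$ with $u_n\in\GL_r(K)$ upper triangular unipotent and $d_n$ diagonal. The chain $d_n(K^{p^n})^r$ defines $M^{\mathrm{ss}}$. By assumption there is an $R$-form $E$ which, for every $n$, is generated by elements of $d_n(K^{p^n})^r$.

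For $\lambda\in k^\times$ put $c(\lambda)=\mathrm{diag}(\lambda^{r-1},\dots,\lambda,1)$ and
\[E_{n,\lambda}=u_nc(\lambda)^{-1}E.\]
The constant diagonal matrix $c(\lambda)$ preserves $d_n(K^{p^n})^r$. So the $R$-form $E_{n,\lambda}$ is generated by elements of $M^{(n)}$. By \eqref{eq:action} it is stable under the differential operators of $U$ of order $<p^n$.

\emph{Step 2: a bound independent of $n$.} The matrix $u_n(\lambda)=c(\lambda)u_nc(\lambda)^{-1}$ lies in $\GL_r(K[\lambda])$, and $u_n(0)=1$. Hence the bundles
\[V_{n,\lambda}=(E,u_n(\lambda)^{-1}O^r)\]
form a family over the affine line. For $\lambda\neq0$ we have $V_{n,\lambda}\cong(E_{n,\lambda},O^r)$. The member at $\lambda=0$ is $(E,O^r)$, which does not depend on $n$.

Fix $m\geq0$ so large that, for $V=(E,O^r)$, the groups $H^1$ of $V(mS)$, $V^\vee(mS)$ and $(V\otimes V^\vee)(2mS)$ vanish and the map
\[H^0(V(mS))\otimes H^0(V^\vee(mS))\to H^0((V\otimes V^\vee)(2mS))\]
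is surjective. Put $N=h^0(V(mS))$. By cohomology and base change, these conditions are open in families, with $N$ locally constant. So for every $n$ they hold for $V_{n,\lambda}$ with some $\lambda\neq0$.

For this $\lambda$, write the identity of $(E_{n,\lambda},O^r)$ as $\sum_{i=1}^Nv_i\otimes w_i$. Here the $v_i\in E_{n,\lambda}$ are column vectors, the $w_i\in E_{n,\lambda}^\vee$ are row vectors, and all their entries lie in $t^{-m}O$. Let $P$ be the matrix with columns $v_i$ and $Q$ the matrix with rows $w_i$. By Step 1, the pair
\[(P,Q)\in\Mat_{r\times N}(t^{-m}O)\times\Mat_{N\times r}(t^{-m}O)\]
satisfies
\begin{equation}\label{eq:system}
PQ=1,\qquad Q\,\partial(P)\in\Mat_{N\times N}(R)\quad\text{for all $\partial$ of order $<p^n$}.
\end{equation}
Here $\partial$ runs over differential operators of $U$, and it acts on the columns of $P$ through $M$. The integers $m$ and $N$ do not depend on $n$.

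\emph{Step 3: passage to the limit.} Regard the countably many Laurent coefficients of $P$ and $Q$ as unknowns. An operator $\partial$ of order $<p^n$ is $K^{p^n}$-linear on $M$. So there is an integer $b$ with $\partial(t^iO^r)\subset t^{i-b}O^r$ for all $i$. The entries of $Q\,\partial(P)$ therefore lie in $t^{-2m-b}O$, and each of their coefficients is a polynomial in finitely many unknowns. The subspace $R\cap t^{-2m-b}O$ is finite dimensional, so it is cut out by linear forms, each involving finitely many coefficients.

Thus \eqref{eq:system} defines an ideal $I_n$ in a polynomial ring over $k$ in countably many variables, with $I_n\subset I_{n+1}$. By Step 2 each $I_n$ is proper. So their union lies in a maximal ideal. Its residue field has countable dimension over the uncountable algebraically closed field $k$, and hence equals $k$. We obtain a pair $(P,Q)$ satisfying \eqref{eq:system} for all $n$.

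Taking $\partial=1$ shows that $e=QP$ is an idempotent matrix over $R$. The map $P:eK^N\to K^r$ is an isomorphism with inverse $Q$. So $E'=PR^N=P(eR^N)$ is an $R$-form. For every $\partial$, the columns of $\partial(P)=P\cdot Q\,\partial(P)$ lie in $E'$. As $\partial\circ f$ is again a differential operator for $f\in R$, the form $E'$ is stable under all differential operators of $U$.
\end{proof}

It remains to find counterexamples when \ref{main:c} fails. From here to the end of Proposition \ref{prop:counter}, the field $k$ is again arbitrary.

\begin{lemma}\label{lem:split}
Let $V$ be a semistable vector bundle of rank $r\geq2$ on $X$. Assume that either $X=\PP^1$, or $X$ is a supersingular elliptic curve and $V$ has slope $1/p$. Then $F^{(r+1)*}V$ is a direct sum of line bundles of equal degree, two of which are isomorphic.
\end{lemma}
\begin{proof}
This is clear for $\PP^1$. On an elliptic curve $\Omega^1_X$ is trivial. The maximal destabilizing subbundle of a Frobenius pullback is therefore horizontal for the canonical connection, and it descends. So $F^*V$ is semistable of slope $1$. By \cite{At} it is a direct sum of bundles $L\otimes N$, with $L$ a line bundle of degree $1$ and $N$ a successive extension of copies of $\cO_X$. Since $F^*=0$ on $H^1(X,\cO_X)$, induction on the rank shows that $F^{r*}N$ is trivial. This gives the decomposition.

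Suppose that a bundle $F^*V'$ is a direct sum of pairwise nonisomorphic line bundles of equal degree. There are no nonzero maps between different summands, so every summand is horizontal. By Cartier descent, $V'$ is a direct sum of the same kind. If the summands of $F^{(r+1)*}V$ were pairwise nonisomorphic, then $V$ would be a sum of line bundles of degree $1/p$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:counter}
Assume that $X=\PP^1$ and $r\geq2$, or that $X$ is a supersingular elliptic curve and $p\mid r$. Let $q$ be a power of $p$ with $q-1\geq2r^2p^{r+1}$, and put $\alpha=1/(1-q)$. Fix $s\in S$. The datum with
\[M_s=\cO(\alpha)^{\oplus(r-1)}\oplus\cO((1-r)\alpha),\]
and trivial at the other points of $S$, satisfies \eqref{eq:fuchs} but does not extend to $U$.
\end{proposition}
\begin{proof}
Suppose that $E$ is an extension. Extend it to a vector bundle $\overline E$ on $X$, using the standard basis $e_1,\dots,e_r$ at $s$ and horizontal bases at the other points. Then $\deg\overline E=0$ by Lemma \ref{lem:rank1}, \ref{r1:a}. Recall that $g\in\{0,1\}$. For a large integer $j$, define $a$, $b$ and $n$ by
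\[b=1+q+\dots+q^{j-1},\qquad a=b+gq^j,\qquad p^n=p^gq^j.\]
Modulo $p^n$ we have $\alpha\equiv a$ and $(1-r)\alpha\equiv a-rb$. For $g=1$ the second congruence uses $p\mid r$. By the choice of $q$,
\begin{equation}\label{eq:small}
2r^2p^{r+1}b\leq p^n.
\end{equation}

Let $W\subset\overline E$ be the modification at $s$ with local basis $e_1,\dots,e_{r-1},t_s^{rb}e_r$. It has slope $-b$. After multiplication by $t_s^{-a}$, this basis lies in $M_s^{(n)}$. Hence $W(as)=F^{n*}V$ for a bundle $V$ of slope $g/p$, and $t_s^{rb-a}e_r=F^{n*}v$ for some $v\in V\otimes O_s$.

The bundle $V$ is semistable for large $j$. Indeed, a destabilizing subbundle $V'$ has slope at least $g/p+1/r^2$. Then $(F^{n*}V')(-as)\subset\overline E$ has slope at least $p^n/r^2-b\geq b$. This is impossible for large $j$, as $\overline E$ is fixed.

By Lemma \ref{lem:split}, $F^{(r+1)*}V$ has a direct summand $L\oplus L$, where $\deg L$ is the slope of $F^{(r+1)*}V$. A suitable nonzero linear combination of the two projections is a map $F^{(r+1)*}V\to L$ which sends $F^{(r+1)*}v$ to a section vanishing at $s$. Pull it back by $F^{n-r-1}$ and twist by $-as$. We get a nonzero map $\varphi:W\to L'$ to a line bundle of degree $-b$, such that $\varphi(t_s^{rb}e_r)$ vanishes at $s$ to order at least $p^{n-r-1}$. By \eqref{eq:small} this order is at least $rb$. So $\varphi$ extends to a nonzero map $\overline E\to L'$. For large $j$ this is impossible.
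\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A datum and its semisimplification have the same exponents. So Propositions \ref{prop:rs} and \ref{prop:wild} give \ref{main:b} $\Rightarrow$ \ref{main:a} for every pair $(X,r)$. Proposition \ref{prop:counter} gives \ref{main:a} $\Rightarrow$ \ref{main:c}, and Proposition \ref{prop:covers} gives \ref{main:c} $\Rightarrow$ \ref{main:b}.
\end{proof}

\section{Special stratified bundles on curves}\label{sec:special}

In this section $k$ is arbitrary and $S=\{x,\infty\}$. A \emph{tannakian subcategory} is a strictly full subcategory containing $\one$ and closed under sums, tensor products, duals and subquotients. Following \cite{Ki}, call $E\in\Strat(U)$ \emph{special} if it is regular singular at $\infty$ and a successive extension of objects of rank $1$. The special bundles form a tannakian subcategory $\mathcal T$.

Fix a $k$-valued fiber functor $\omega$ on $\Strat(K_x)$, which exists by \cite{Ki}. Let $H$ and $G$ be the resulting affine group schemes of $\Strat(K_x)$ and $\mathcal T$, and let $\iota:H\to G$ be induced by restriction. The group scheme $G$ is reduced by \cite{dS}.

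By Lemma \ref{lem:rank1}, the exponent at $x$ maps the group of stratified line bundles on $U$ onto $\Z_p/\Z$, with divisible kernel. So we may fix a homomorphic section $\alpha\mapsto L_\alpha$. If $\chi:G\to\G_m$ is the character of some $L_\alpha$, put
\[Z(\chi)=\{z\in\cO(G)\mid z(\sigma\sigma')=z(\sigma)+\chi(\sigma)z(\sigma'),\ z\circ\iota=0\}.\]

\begin{lemma}\label{lem:cocycle}
Let $\pi(T)=\sum_{i=0}^dc_iT^{p^i}\in k[T]$ with $c_d=1$. Assume that $\chi^{p^i}=\chi^{p^d}$ whenever $c_i\neq0$. Then $y\mapsto\pi(y)$ maps $Z(\chi)$ onto $Z(\chi^{p^d})$.
\end{lemma}
\begin{proof}
We have $\chi\circ\iota=1$ only if $\chi=1$. So $Z(\chi)$ contains no nonzero coboundary, and it maps isomorphically onto the kernel of $H^1(G,\chi)\to H^1(H,\chi\circ\iota)$. An extension of $\one$ by $L_\alpha$ is special exactly when it splits at $\infty$. Thus
\[Z(\chi)\cong\ker\bigl(H^1(R,L_\alpha)\to H^1(K,L_\alpha)\bigr),\]
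which is finite dimensional by Lemma \ref{lem:H1}.

Frobenius pullback is a semilinear autoequivalence of $\Strat(U)$ and of each $\Strat(K_s)$, and it sends $L_\alpha$ to $L_{p\alpha}$. Hence all the $Z(\chi^{p^i})$ have the same dimension. As $G$ is reduced, the semilinear map $y\mapsto y^{p^d}$ from $Z(\chi)$ to $Z(\chi^{p^d})$ is injective, and so it is bijective. In suitable bases, $\pi$ is therefore a map of affine spaces of the form
\[(y_j)_j\mapsto(y_j^{p^d}+\text{terms of lower total degree})_j.\]
Such a map is finite, hence surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equivalence}]
Call a tannakian subcategory $\cS\subset\mathcal T$ \emph{admissible} if it contains all $L_\alpha$ and, for each $E\in\cS$, every subobject of $E_x$ is the restriction of a subobject of $E$. Applied to graphs of morphisms, this condition shows that restriction is fully faithful on $\cS$. By \cite[Prop.~2.21]{DM}, the condition on subobjects is equivalent to faithful flatness of $H\to G_{\cS}$, where $G_\cS$ is the quotient of $G$ attached to $\cS$.

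The direct sums of the $L_\alpha$ form an admissible category, and the union of a chain of admissible categories is admissible. Let $\cS$ be a maximal one. We show that $\cS\to\Strat(K_x)$ is essentially surjective.

Suppose not, and let $M$ be an object of minimal rank outside the essential image. Its rank is at least $2$. After a twist we may assume that $M/M_1=\one$ for a subobject $M_1$. By minimality $M_1\cong W_x$ with $W\in\cS$. Choose a subobject $L\subset W$ of rank $1$. By full faithfulness it is one of the $L_\alpha$; let $\chi$ be its character.

By minimality and full faithfulness, the extension $M/L_x$ of $\one$ by $(W/L)_x$ is the restriction of an extension of $\one$ by $W/L$ in $\cS$. The latter splits at $\infty$. Lemma \ref{lem:H1}, \ref{H1:b} now gives an extension $E$ of $\one$ by $W$, split at $\infty$, with $E/L\in\cS$ and $E_x\cong M$. In particular $E$ is special. We will modify $E$ so that it can be adjoined to $\cS$.

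Let $\rho:G\to\GL(\omega E)$ be the representation of $E$. Let $\nu$ be an endomorphism of $\omega E$ with kernel $\omega W$ and image $\omega L$. Then
\begin{equation}\label{eq:nu}
\nu^2=0,\qquad\nu\rho(\sigma)=\nu,\qquad\rho(\sigma)\nu=\chi(\sigma)\nu.
\end{equation}
The group $N=\ker(G\to G_\cS)$ acts trivially on $\omega W$ and on $\omega(E/L)$. So $\rho|_N=1+a\nu$ for a homomorphism $a:N\to\G_a$, and $a(\sigma n\sigma^{-1})=\chi(\sigma)a(n)$. Let $A\subset\G_a$ be the scheme theoretic image of $\iota^{-1}(N)$ under $a\circ\iota$.

We claim that there is $y\in Z(\chi)$ such that $a-y|_N$ takes values in $A$. If $A=\G_a$, take $y=0$. Otherwise $A$ is the kernel of a monic additive polynomial $\pi=\sum_{i=0}^d c_iT^{p^i}$. The subgroup $A$ is stable under the image of $\chi\circ\iota$. This is the image of $\chi$, because $\chi$ factors through $G_\cS$. Hence $\pi(\chi T)=\chi^{p^d}\pi(T)$, which is the hypothesis of Lemma \ref{lem:cocycle}.

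The map $N\rtimes H\to G$ is faithfully flat, and $\pi\circ a\circ\iota$ vanishes on $\iota^{-1}(N)$. So the formula
\[z(n\,\iota(h))=\pi(a(n))\]
defines a function on $G$. It lies in $Z(\chi^{p^d})$ by the equivariance of $a$ and $\pi$. By Lemma \ref{lem:cocycle}, $z=\pi(y)$ with $y\in Z(\chi)$. Then $\pi(a-y|_N)=0$, which proves the claim.

By \eqref{eq:nu}, $\rho'=\rho-y\nu$ is a representation of $G$, and $\rho'\circ\iota=\rho\circ\iota$. So it defines a special bundle $E'$ with $E'_x\cong M$. By the claim, $N$ and $\iota^{-1}(N)$ have the same image $1+A\nu$ under $\rho'$. Since $H\to G_\cS$ is faithfully flat, $G$ and $H$ then have the same image in $G_\cS\times\GL(\omega E')$. Thus $\cS$ and $E'$ generate an admissible category. This contradicts the maximality of $\cS$.

On $\PP^1$, restriction is fully faithful on all of $\mathcal T$ by \cite[Prop.~4.1]{Ki}. In that case $\cS=\mathcal T$.
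\end{proof}

For $g\geq1$ we have $\cS\neq\mathcal T$, because the nontrivial stratified line bundles on $X$ are special and become trivial over $K_x$.

\section{Application to \'etale fundamental groups}\label{sec:applications}

We use Hrushovski's theorem in the following form \cite[Thm.~0.1]{Va}. Let $C\to Z\times Z$ be a morphism over $\Fbar$, where $C$ and $Z$ are irreducible and of finite type, and both projections $C\to Z$ are dominant. If $Z$ is defined over a finite field $\kappa'$, then the image contains a point $(z,\sigma z)$, with $z\in Z(\Fbar)$ and $\sigma$ a power of the Frobenius of $\Fbar/\kappa'$.

\begin{lemma}\label{lem:periodic}
Let $\cM$ be an algebraic stack, locally of finite type over a finite field $\kappa\subset\Fbar$, with affine diagonal. Let $\Psi$ be a $\kappa$-endomorphism of $\cM$, and let $\Omega\supset\Fbar$ be an algebraically closed field. Assume that there are points $V_n\in\cM(\Omega)$, $n\geq0$, which lie in one quasi-compact open substack and satisfy $\Psi V_{n+1}\cong V_n$. Then $\Psi^mV\cong V$ for some $V\in\cM(\Fbar)$ and some $m\geq1$.
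\end{lemma}
\begin{proof}
Choose a smooth surjection from an affine $\kappa$-scheme $T$ of finite type onto the open substack, and denote it by $z\mapsto V(z)$. Lift $V_n$ to $z_n\in T(\Omega)$. Call a set of indices \emph{large} if it has positive upper density. A finite union is large only if one of its members is.

Let $Z\subset T_{\Fbar}$ be a minimal closed subset for which $I=\{n\mid z_n\in Z\}$ is large. Then $Z$ is irreducible. Let $\delta$ be the upper density of $I$. The elements of $I$ whose successor in $I$ is at distance $>2/\delta$ have upper density at most $\delta/2$. So for some $\ell\geq1$ the set $I'=\{n\in I\mid n+\ell\in I\}$ is large.

The triples $(z,z',u)$ with $z,z'\in Z$ and $u:\Psi^\ell V(z)\cong V(z')$ form a scheme of finite type. Each $n\in I'$ gives a point of this scheme above $(z_{n+\ell},z_n)$. Let $C$ be a minimal closed subset containing these points for a large set of $n$. Then $C$ is irreducible, and both projections to $Z$ are dominant by the minimality of $Z$.

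Hrushovski's theorem gives $z\in Z(\Fbar)$ and $\sigma\in\Gal(\Fbar/\kappa)$ with $\Psi^\ell V(z)\cong V(\sigma z)$. Now $\Psi$ commutes with $\sigma$, and $\sigma^ez=z$ for some $e\geq1$. Hence $\Psi^{\ell e}V(z)\cong V(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:galois}]
The character $\det\rho$ has order prime to $p$. So the condition is necessary by Kummer theory, since principal divisors have degree zero. We prove that it is sufficient.

Fix an embedding $\Fbar\subset k$. Choose $q$ such that all $\rho_s$ take values in $\GL_r(\F_q)$, and let $F_q$ be the absolute $q$-Frobenius. On a connected normal $\F_q$-scheme, $\F_q$-representations of the fundamental group are equivalent to vector bundles $E$ with an isomorphism $F_q^*E\cong E$ \cite[Prop.~4.1.1]{Ka73}. Thus the $\rho_s$ correspond to $K^r$ with a map
\[\Phi(v)=Av^{(q)},\qquad A=(A_s)_s\in\GL_r(K),\]
where $(q)$ denotes the entrywise $q$-th power. The iterate $\Phi^m$ corresponds to the $\rho_s\otimes\F_{q^m}$. It suffices to find $m\geq1$ and a pair $(E,F_q^{m*}E\cong E)$ on $U$ which restricts to $(K^r,\Phi^m)$.

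Put $d_s=\ord\det A_s$. The hypothesis on determinants says that $q-1$ divides $\sum_sd_s$. The chain $\Phi^n(K^r)$ of $K^{q^n}$-submodules defines a local datum $M$, and $\det M_s$ has exponent $d_s/(q-1)$. So $M$ satisfies \eqref{eq:fuchs}.

\emph{Step 1: finite determinacy.} Let $c\geq0$ bound the pole orders of $A$ and $A^{-1}$. Fix $j>2c$ and put $\Gamma=1+t^j\Mat_{r\times r}(O)$. The map $\tau(\gamma)=A\gamma^{(q)}A^{-1}$ is an endomorphism of $\Gamma$ which strictly increases the order of $\gamma-1$. For $\gamma\in\Gamma$ and $m\geq1$, the product $\delta=\gamma\,\tau^m(\gamma)\,\tau^{2m}(\gamma)\cdots$ therefore converges, and
\begin{equation}\label{eq:determinacy}
\gamma\Phi^m=\delta\Phi^m\delta^{-1}.
\end{equation}
In particular we may assume that the entries of $A$ are Laurent polynomials.

We can then choose a finitely generated $\F_q$-algebra $B\subset k$ over which the curve $X$, the disjoint sections $S$, the parameters $t_s$, the \'etale covering and the matrices $A_s\in\GL_r(B((t_s)))$ are defined. We may assume that both curves are smooth and projective over $B$, with geometrically connected fibers. We may also assume that the leading coefficients of the $\det A_s$ are units.

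\emph{Step 2: a Frobenius map on a moduli stack.} Let $\cM$ be the stack over $B$ of vector bundles of rank $r$ on $X$ with a trivialization along the divisor $jS$. It is algebraic and locally of finite type, with affine diagonal.

Let $V$ be a point of $\cM$ over an affine $B$-scheme $T$. Lift its trivialization to a trivialization $\beta$ of the completion of $V$ along $S$. Form $F_q^*V$ using the absolute Frobenius of $X_T$. Define $\Psi V$ to be the modification of $F_q^*V$ along $S$ whose completion is trivialized by $A\circ F_q^*\beta$, equipped with this trivialization modulo $t^j$. Replacing $\beta$ by $\gamma\beta$ with $\gamma\equiv1\bmod t^j$ multiplies $A\circ F_q^*\beta$ by $\tau(\gamma)\equiv1\bmod t^j$. So $\Psi V$ does not depend on $\beta$. The construction commutes with base change in $T$, and so defines a $B$-morphism $\Psi:\cM\to\cM$.

Let $\Fix_m$ be the stack of pairs $(V,u:\Psi^mV\cong V)$. It is algebraic and locally of finite type over $B$. A $k$-point of $\Fix_m$ over the inclusion $B\subset k$ gives a pair $(E,F_q^{m*}E\cong E)$ on $U$ which restricts to $(K^r,\gamma\Phi^m)$ for some $\gamma\in\Gamma$. By \eqref{eq:determinacy}, it suffices to find such a point.

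\emph{Step 3: $\Fix_m$ is smooth over $B$.} Let $T_0\subset T$ be a square-zero thickening of affine $B$-schemes. The Frobenius of $X_T$ factors through $X_{T_0}$. So there is a functor $\Psi':\cM(T_0)\to\cM(T)$ whose compositions with restriction, in both orders, are $\Psi^m$. A point $(V_0,u_0)$ of $\Fix_m(T_0)$ then lifts to $(\Psi'V_0,\Psi'u_0)$. This proves smoothness.

Consequently, the image of $\Fix_m$ in the integral scheme $\Spec B$ is open. If it is nonempty, it contains the generic point, and the required $k$-point exists.

\emph{Step 4: some $\Fix_m$ is nonempty.} Let $\kappa$ be the finite residue field of a closed point of $\Spec B$. Let $\Omega\supset\kappa$ be an uncountable algebraically closed field, and specialize all the data to $\Omega$. The covering remains connected and the $d_s$ are unchanged. By the implication \ref{main:b} $\Rightarrow$ \ref{main:a} of Theorem \ref{thm:main}, the specialized datum $M$ extends to a stratified bundle $E\subset K^r$.

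Put $E_n=\{v\in K^r\mid\Phi^n(v)\in E\}$. These are $R$-forms, and $\Phi(E_{n+1})$ generates $E_n$. The bundles $V_n=(E_n,O^r)$, with their tautological trivializations, are thus points of $\cM(\Omega)$ with $\Psi V_{n+1}\cong V_n$. From
\[V_n(-cS)\subset F_q^*V_{n+1}\subset V_n(cS)\]
we get
\[q\,\mu_{\max}(V_{n+1})\leq\mu_{\max}(V_n)+c|S|,\qquad|q\deg V_{n+1}-\deg V_n|\leq rc|S|.\]
So the degrees of the $V_n$ are bounded, and their maximal slopes are bounded above. Hence the $V_n$ lie in a quasi-compact open substack of $\cM_\kappa$. By Lemma \ref{lem:periodic}, some $\Fix_m$ is nonempty.
\end{proof}

The data of Proposition \ref{prop:counter} come from sums of tame characters of order dividing $q-1$. Hence, for pairs $(X,r)$ which are not exceptional, the hypothesis on $X$ in Theorem \ref{thm:galois} is also necessary.

\end{document}
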